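\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\mis}{\textsc{MIS}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbin{\square}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}

\title{Exactly Which Excluded Grids Keep Max Independent Set NP-hard,\\ and What All Hard Instances Contain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonnet and Chang proved that \textsc{Max Independent Set} (\mis) is NP-hard on graphs excluding the $5\times5$ grid as an induced minor.
Assuming the Exponential-Time Hypothesis, we determine every grid, every cylindrical grid, and every graph of girth at least~$5$ that can replace it.
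For instance, the $a\times b$ grid can exactly when $a,b\ge4$.

On the hardness side, we give new instances that exclude a planar graph contained in both previously known hard families.
Optimality follows from a general theorem.
On every class excluding a planar induced minor, \mis{} is solvable in time $2^{n^{o(1)}}$ unless the class contains arbitrarily large \emph{braids}, which are systems of reroutable paths generalizing the instances of Bonnet and Chang.
A classification of all excluded graphs remains open.
\end{abstract}

\section{Introduction}

Forbidding a planar minor bounds the treewidth, and so makes \mis{} easy.
Dallard, Milani\v{c}, and \v{S}torgel~\cite{DMS} asked whether forbidding a planar \emph{induced} minor also makes it easy.
It does not.

\begin{theorem}[Bonnet--Chang~\cite{BC}]\label{thm:bc}
\mis{} is NP-hard on graphs with no $5\times5$ grid as an induced minor.
\end{theorem}

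Bonnet and Chang ask which excluded planar graphs make the problem tractable.
Their instances are induced subgraphs of \emph{loom grids}.
A loom grid has vertices $(i,j,s)$, with a row $i$, a column $j$, and a side $s\in\{0,1\}$.
Each column induces a biclique between its two sides, and each $(i,j,s)$ is adjacent to $(i,j+1,0)$ and $(i,j+1,1)$.
Czy\.zewska, Masa\v{r}\'ik, Pilipczuk, and Rz\k{a}\.zewski~\cite{CMPR} showed that loom grids exclude the $1$-subdivision of $K_4$ and four $16$-vertex trees.
They also found a second hard family, the triangle-free loom grids.

On the algorithmic side, Korhonen and Lokshtanov~\cite{KL} solve \mis{} in time $2^{\widetilde O(n^{2/3})}$ whenever an induced minor is excluded.
Chudnovsky, Codsi, E~S, and Lokshtanov~\cite{CCEL} achieve time $2^{n^{o(1)}}$ when both a planar graph and a biclique are excluded as induced minors.
Such a running time rules out NP-hardness unless the Exponential-Time Hypothesis (ETH) fails.
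Their theorem does not cover the exclusion of the $3\times3$ grid alone, since all bicliques exclude that grid.

\subparagraph*{Our contributions.}
We write $\bx$ for the Cartesian product, so that $P_a\bx P_b$ is a grid and $C_a\bx P_b$ is a cylindrical grid.
We first strengthen Theorem~\ref{thm:bc}.

\begin{theorem}\label{thm:hard}
\mis{} is NP-hard on graphs that simultaneously exclude, as induced minors, the $4\times4$ grid, the graph $C_4\bx P_3$, and all prisms $C_a\bx P_2$ with $a\ge5$.
\end{theorem}

The graph $C_4\bx P_3$ is out of reach of both known families, as it is an induced minor of their large members: take four rows, and in three columns put two of these rows on each side.
Our instances prevent this by making any two routes of opposite types share a vertex.

We then show that one feature of loom grids is present in every hard class that excludes a planar induced minor.
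A \emph{bundle} is a family of pairwise anticomplete induced paths.
A \emph{braid of order $k$} consists of paths $A_{i,j},B_{i,j}$, for \emph{rows} $i\in[k]$ and \emph{columns} $j\in[k]$, such that:
\begin{itemize}
\item[(B1)] $A_{i,j}$ and $B_{i,j}$ have the same first vertex and the same last vertex;
\item[(B2)] whichever letter, $A$ or $B$, is chosen for each column, concatenating the chosen paths along each row gives a bundle of $k$ paths (consecutive pieces being joined by an edge);
\item[(B3)] $A_{i,j}$ intersects or has an edge to $B_{i',j}$ whenever $i\ne i'$.
\end{itemize}
In a loom grid, the two letters correspond to the two sides of a column.

\begin{theorem}\label{thm:algo}
For every planar graph $H$ and integer $k$, \textsc{Max Weight Independent Set} is solvable in time $2^{n^{o(1)}}$ on $H$-induced-minor-free graphs with no braid of order~$k$.
\end{theorem}

The \emph{Pohoata--Davies grid} $\Pi_t$~\cite{Poh,Dav} consists of $t$ disjoint $t$-vertex paths and $t$ further vertices, called \emph{hubs}.
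The $j$th hub is adjacent to the $j$th vertex of every path.

\begin{corollary}\label{cor:minors}
The same running time is achieved on every class that excludes, as induced minors, a planar graph and either some $\Pi_t$ or some $K_{t,t}\bx K_2$.
\end{corollary}

Both graphs contain $K_{t,t}$ as an induced minor.
So for this problem, and with a less explicit $o(1)$, the corollary extends the result of~\cite{CCEL}.
The second case applies to classes containing all Pohoata--Davies grids (see Section~\ref{sec:class}).
Together, our theorems yield the following classification.

\begin{theorem}\label{thm:class}
Let $H$ be a grid, a cylindrical grid, or a graph of girth at least~$5$.
On $H$-induced-minor-free graphs, \mis{} is NP-hard if
\begin{itemize}
\item $H=P_a\bx P_b$ with $a,b\ge4$; or
\item $H=C_a\bx P_b$ with $a\ge5$ and $b\ge2$, or with $a=4$ and $b\ge3$; or
\item $H$ has girth at least $5$, and is nonplanar or is an induced minor of no $\Pi_t$.
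\end{itemize}
In all other cases it is solvable in time $2^{n^{o(1)}}$, and hence is not NP-hard unless ETH fails.
\end{theorem}

The algorithm is plain branching, and the work lies in bounding its depth.
If the depth is polynomial, we can put many vertices into the solution, one at a time, without breaking the graph apart.
Excluding $H$ provides, at each step, a distribution on vertices that meets the neighborhoods of many paths.
At the end we find a bundle in which vertices of large total weight touch many paths.
Without braids, however, the set of such vertices is essentially determined by a short description of the bundle.
We can therefore choose our vertices so that all descriptions of large weight are ruled out in advance.

\subparagraph*{Future work.}
We do not classify all planar graphs $H$, and we prove no converse of Theorem~\ref{thm:algo}.
We also leave open whether our easy cases admit quasipolynomial algorithms, and whether \mis{} is NP-hard on a weakly sparse class excluding a planar induced minor.

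\paragraph{Organization.}
Section~\ref{sec:prelim} collects definitions and known results.
Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}.
Sections~\ref{sec:tools} and~\ref{sec:algo} prove Theorem~\ref{thm:algo}.
Section~\ref{sec:class} derives Corollary~\ref{cor:minors} and Theorem~\ref{thm:class}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and known results}

Two vertex sets \emph{touch} if they intersect or are joined by an edge, and are \emph{anticomplete} otherwise.
We identify paths with their vertex sets.
Given an induced-minor model of $H$, the \emph{label} of a vertex is the vertex of $H$ whose branch set contains it.
In asymptotic statements, $n$ is a sufficiently large upper bound on the number of vertices.

We use the following results, in which $H$ is a fixed planar graph.
\begin{itemize}
\item[(F1)] $H$-induced-minor-free graphs of bounded maximum degree have bounded treewidth~\cite{Kor}.
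\item[(F2)] $H$-induced-minor-free graphs with no $K_{t,t}$ subgraph and maximum degree at most $\Delta\ge2$ have treewidth at most $\Delta^{f(H,t)}$~\cite{BHKM}.
\item[(F3)] Graphs with no induced subdivision of $H$ and no $K_{q,q}$ subgraph have average degree $q^{O_H(1)}$~\cite{GH,BBCD}.
\item[(F4)] For every pseudometric $\delta$ on at most $n$ points, there is a random $1$-Lipschitz real function $f$ with $\mathbb E|f(u)-f(v)|=\Omega(\delta(u,v)/\log n)$ for all $u,v$~\cite{Bou,LLR}.
\end{itemize}

\subsection{Depth and gauges}

The next parameter is an analogue of the rank of decision trees~\cite{EH}, for the kind of branching used by Gartland and Lokshtanov~\cite{GL}.
The \emph{depth} $d(W)$ of a set $W\subseteq V(G)$ is $0$ if $W=\emptyset$.
If $G[W]$ is disconnected, it is the maximum depth of a component.
If $G[W]$ is connected, then
\[ d(W)=\min_{v\in W}\max\{d(W\setminus\{v\}),\,1+d(W\setminus N[v])\}, \]
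and we fix one minimizing vertex, the \emph{pivot} of $W$.

Let $\cA$ be a family of nonempty vertex sets.
A set is \emph{$\cA$-free} if it contains no member of $\cA$.
We put $\rk_\cA(W)=0$ if $W$ is $\cA$-free, and otherwise define $\rk_\cA(W)$ by the displayed recursion, whether or not $G[W]$ is connected.

A \emph{gauge} is a monotone function $g\colon2^{V(G)}\to\mathbb N$ with $g(\emptyset)=0$ and
\[ g(W)\le\max\{g(W\setminus\{v\}),\,1+g(W\setminus N[v])\}\qquad\text{for all }v\in W. \]
Both $d$ and $\rk_\cA$ are gauges.
Monotonicity follows by induction, where for $d$ it suffices to compare connected sets.
Indeed, if $U\subseteq W$ and $v$ is a minimizer for $W$, then either $U\subseteq W\setminus\{v\}$, or $v\in U$ and both terms for $U$ are at most those for $W$.
The inequality for $d$ follows by applying the definition to the component of $v$.

\begin{lemma}\label{lem:solve}
\textsc{Max Weight Independent Set} is solvable in time $n^{O(d(V(G)))}$.
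\end{lemma}
\begin{proof}
We describe a procedure with budget $b$ that either fails or returns an optimum, and we run it for $b=0,1,\ldots$
With budget $0$, it succeeds only on the empty set.
Otherwise it treats each component $C$ separately.
It tries $C\setminus N[v]$ with budget $b-1$ for every $v\in C$, and fails if all attempts fail.
For one successful $v$, it then solves $C\setminus\{v\}$ with budget $b$ and returns the better of the two resulting solutions.

By monotonicity, the procedure succeeds when the depth is at most $b$.
A call with budget $b$ leads to at most $n^2$ calls with budget $b-1$.
\end{proof}

\begin{lemma}\label{lem:gauge}
Let $g$ be a gauge.
\begin{itemize}
\item[(i)] Some $\cA$-free $U\subseteq W$ has $g(U)\ge g(W)-\rk_\cA(W)$.
\item[(ii)] If the members of $\cA$ are connected subsets of $M$, and at most $\nu$ of them are pairwise anticomplete, then $\rk_\cA(W)\le\nu\,d(M)$.
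\item[(iii)] If $g(W)\ge b\ge1$, then some nonempty $W'\subseteq W$ has $g(W')\ge b$ and $g(W'\setminus N[v])\ge b-1$ for all $v\in W'$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), use induction, applying the gauge inequality to a minimizer for $\rk_\cA(W)$.
For (iii), take $W'$ minimal with $g(W')\ge b$.

For (ii), let $\nu(C)$ be the maximum number of pairwise anticomplete members inside $C$.
Let $\Phi(W)=\sum_C\nu(C)d(C)\le\nu\,d(M)$, where $C$ ranges over the components of $G[W\cap M]$.
If $W$ is not $\cA$-free, let $v$ be the pivot of a component with $\nu(C)\ge1$.
Then $\Phi(W\setminus\{v\})\le\Phi(W)$ and $\Phi(W\setminus N[v])\le\Phi(W)-1$.
Hence $\rk_\cA\le\Phi$ by induction.
\end{proof}

\section{Hardness of \textsc{Max Independent Set}}\label{sec:hard}

\paragraph{The reduction.}
Let $s\ge2$, $t\ge1$, and $L=2st$.
The \emph{crossed loom} has \emph{connectors} $c_{k,i}$ for $0\le k\le L$ and $i\in\mathbb Z_s$, and \emph{ears} $a_{k,i},b_{k,i}$ for $k\in[L]$ and $i\in\mathbb Z_s$.
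The ear $a_{k,i}$ is adjacent to $c_{k-1,i}$ and $c_{k,i}$.
The ear $b_{k,i}$ is adjacent to $c_{k-1,i}$ and $c_{k,i+1}$.

For $j\in[t]$, \emph{block} $j$ consists of the ears with $2s(j-1)<k\le2sj$ and the adjacent connectors.
Within a block, every $a$-ear is adjacent to every $b$-ear.
The connectors in the first and last layers of a block are its \emph{terminals}, and its other connectors are \emph{inner}.

In a block, the connectors and $a$-ears induce $s$ disjoint \emph{$a$-paths}.
Likewise, there are $s$ disjoint \emph{$b$-paths}.
Each of these paths enters and leaves the block with the same index $i$.
Every $a$-path shares an inner connector with every $b$-path.

As in~\cite{BC}, we reduce from \textsc{Max Cut}, which is NP-hard~\cite{GJS}.

\begin{lemma}\label{lem:reduction}
\mis{} is NP-hard on induced subgraphs of crossed looms.
\end{lemma}
\begin{proof}
Let $F$ be a graph on $[t]$ with $s/2$ edges.
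Identify $\mathbb Z_s$ with the ordered pairs $(j,j')$ such that $jj'\in E(F)$.
Delete all $c_{0,i}$ and $c_{L,i}$.
For each $i=(j,j')$, also delete the first $b$-ear with index $i$ in block $j$, and the first $a$-ear with index $i$ in block $j'$.

An independent set uses ears of only one letter in each block.
So fix a letter for each block and discard the ears of the other letter.
What remains is a disjoint union of $s$ paths, each with $L$ ears and $L-1$ connectors, from which some ears have been deleted.
Such a path contributes $L$ to the independence number if it is intact, and $L-1$ otherwise.
Path $(j,j')$ is intact exactly when block $j$ has letter $a$ and block $j'$ has letter $b$.
Hence the independence number is $s(L-1)$ plus the size of a maximum cut of $F$.
\end{proof}

The following lemma completes the proof of Theorem~\ref{thm:hard}.
It refines the analysis of active columns in~\cite{CMPR}.

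\begin{lemma}\label{lem:exclude}
No crossed loom has $P_4\bx P_4$, $C_4\bx P_3$, or $C_a\bx P_2$ with $a\ge5$ as an induced minor.
\end{lemma}
\begin{proof}
Suppose that one of these graphs $H$ has a model, and delete all unlabeled vertices.
Note that $H$ has no triangle and no $K_{2,3}$ subgraph.
Let $X$ be its set of vertices of degree at least $3$.

For a block, let $A$ and $B$ be the sets of labels of its $a$-ears and $b$-ears, and let $S=A\cup B$.
Call the block \emph{active} if $A$ and $B$ are both nonempty.
Distinct labels from $A$ and $B$ are adjacent.
So in an active block, either $S$ is contained in a closed neighborhood, or $S$ is a $4$-cycle with bipartition $(A,B)$.
A vertex of $H-S$ is represented by a single inner connector, and is then isolated in $H-S$, or it lies entirely to the left or to the right of the block (terminals allowed).
No edge of $H-S$ joins left to right.

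We claim that more than half of $X$ lies on one side of each active block.
Deleting a closed neighborhood or a $4$-cycle from $H$ leaves a component containing
\begin{itemize}
\item at least $7$ of the $12$ vertices of $X$, if $H=P_4\bx P_4$;
\item $2a-4$ of the $2a$ vertices of $X$, if $H=C_a\bx P_2$;
\item at least $7$ of the $12$ vertices of $X$, if $H=C_4\bx P_3$, except when the middle $4$-cycle is deleted.
\end{itemize}
In the exceptional case, suppose that the two outer $4$-cycles lie on opposite sides.
Then every vertex of $S$ has neighbors on both sides.
The branch set of a vertex of $A$ has no $b$-ear in the block, so it contains the interior of an $a$-path.
Similarly, the branch set of a vertex of $B$ contains the interior of a $b$-path.
These intersect, which is impossible.
So the eight remaining vertices lie on one side, and the claim holds.

Take the last active block whose majority is on its right, and the first active block after it.
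If one of them does not exist, use the corresponding end of the loom.
Some vertex of $X$ has its branch set between the two.
The labeled vertices there induce disjoint paths, so this branch set is a subpath.
At a terminal of an active block it sees at most one other label, since two would form a triangle with it.
Hence the vertex has degree at most $2$, a contradiction.
\end{proof}

\section{Two consequences of excluding a planar induced minor}\label{sec:tools}

In this section, $H$ is a fixed planar graph and $G$ is $H$-induced-minor-free.

\subsection{Some vertices touch many paths}

\begin{lemma}\label{lem:hubs}
Fix $\gamma>0$, and let $Y$ be a nonempty subset of one component of $G$.
There is a probability distribution $x$ on $V(G)$ such that the average over $(u,v)\in Y^2$ of
\[ \min\{x(N[P]):P\text{ is a $u$--$v$ path}\} \]
is at least $n^{-\gamma}$.
\end{lemma}
\begin{proof}
Suppose not.
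By the minimax theorem, there is a distribution on $u$--$v$ paths for each pair $(u,v)$ such that, for a uniformly random pair, the path touches any given vertex with probability less than $n^{-\gamma}$.

Let $J$ be the $q\times q$ grid with $q=\lfloor n^{\gamma/4}\rfloor$.
Map its vertices independently and uniformly into $Y$.
For each edge $e$, independently draw a path $P_e$ between the images of its ends.
The paths of a matching are independent, and any $7c$ edges of $J$ contain a matching of size $c$.
For $c=\lceil4/\gamma\rceil$, we have $n(2q^2n^{-\gamma})^c<1$.
So we may assume that every vertex touches fewer than $C=7c$ of the paths $P_e$.

In the spirit of~\cite{Kor}, we now reroute these paths to lower the degrees.
We maintain paths $P'_e$ with the same ends, initially $P'_e=P_e$, and call their vertices \emph{live}.
While an unprocessed live vertex exists, choose one, $v$, with the most processed neighbors.
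Process it as follows: for each $e$ such that $v$ touches $P_e$, replace $P'_e$ by a shortest path between its ends in $G[P'_e\cup\{v\}]$.

The set of live vertices only shrinks.
We always have $P'_e\subseteq N[P_e]$, and the unprocessed vertices of $P'_e$ belong to $P_e$.
A rerouted path has at most three neighbors of $v$.
Hence, just after being processed, $v$ has at most $3C$ unprocessed live neighbors.

To bound the number of processed neighbors, we use the argument of the cup game~\cite{DS}.
Let $R_j$ count the occasions on which a vertex that stays live and unprocessed acquires its $j$th processed neighbor.
A count can rise above $j\ge1$ only in a step whose chosen vertex has count at least $j$, and there are at most $R_j$ such steps.
Thus $\sum_{i>j}R_i\le3CR_j$.
The tail sums therefore decrease geometrically from at most $3Cn$, and all counts are $O(\log n)$.

The final live vertices thus induce a $3C$-degenerate graph $G'$ of maximum degree $O(\log n)$.
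By (F2), its treewidth is polylogarithmic in $n$.
On the other hand, take a tree decomposition of $G'$, and replace each vertex $z$ by the ends of the edges $e$ with $z\in P'_e$.
This gives a tree decomposition of $J$ whose bags are at most $2C$ times larger.
As $J$ has treewidth $q$, this is a contradiction.
\end{proof}

\subsection{Many independent reroutings force a braid}

A \emph{frame} consists of disjoint vertex sets $U_1,U_2,\ldots$, its \emph{columns}, and vertices $s_{i,j},t_{i,j}\in U_j$ for each \emph{row} $i$.
We require that $G[U_j]$ contain a bundle joining $s_{i,j}$ to $t_{i,j}$ for all $i$, and that the edges between distinct columns be exactly the edges $t_{i,j}s_{i,j+1}$.
We may restrict a frame to some of its rows by deleting $s_{i,j}$ and $t_{i,j}$ for the others.
Every braid gives a frame.

Column $j$ is \emph{$\Delta$-flexible} if, for every partition of the rows into two nonempty parts, some $U\subseteq U_j$ has the following properties.
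For each row $i$, one component of $G[U]$ contains $s_{i,j}$ and $t_{i,j}$; we say that it \emph{serves} $i$.
No component serves more than $\Delta$ rows.
Some component serves rows from both parts.

\begin{lemma}\label{lem:flex}
For every $\Delta$ there is $\varrho_\Delta$ such that no frame in $G$ with $\varrho\ge\varrho_\Delta$ rows has $\varrho^2$ $\Delta$-flexible columns.
\end{lemma}
\begin{proof}
Otherwise, divide the columns into $\varrho$ consecutive \emph{rounds}, each with at least $\varrho$ flexible columns.
In a flexible column, choose $U$ for the partition between the rows already joined to row $1$ in this round and the others.
Once all rows are joined, and in the other columns, take the bundle.
Contract each component that serves a row, and delete the rest.

The resulting induced minor has maximum degree at most $2\Delta$.
The rounds are disjoint, connected, and meet every row.
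The rows are connected, and each vertex lies in at most $\Delta$ of them.
So the unions of a row and a round form a bramble of order at least $\varrho/\Delta$.
For large $\varrho$, this contradicts (F1).
\end{proof}

The next lemma puts the attachments to a path in order.
Its polynomial bound on the length matters; compare the zigzagged constellations of~\cite{CHS}.

\begin{lemma}\label{lem:word}
Fix $\tau$ and $c>0$.
Let $P$ be a path on at most $n$ vertices, and consider at least $n^c$ nonempty subsets of $P$, with each vertex in at most two of them.
Then there are consecutive subpaths $I_1,\ldots,I_\tau$ and $\tau$ of the sets such that the $j$th set meets $I_{j'}$ exactly when $j=j'$.
\end{lemma}
\begin{proof}
Let $\lambda(I)$ be the number of sets meeting $I$.
Choose a subpath $Q$ maximizing $\lambda(Q)/|Q|^{c/2}$, and put $\Lambda=\lambda(Q)\ge n^{c/2}$.
Then $|Q|\ge\Lambda/2$, and $\lambda(I)\le(|I|/|Q|)^{c/2}\Lambda$ for all subpaths $I$ of $Q$.
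Let $w(I)$ be the number of sets whose last vertex on $Q$ lies in $I$.
It suffices to find consecutive subpaths of $Q$ with $w(I_j)>\lambda(I_1\cup\dots\cup I_{j-1})$ for all $j$.

We show by induction on $\tau$ that, for each constant $\theta>0$, they exist inside every subpath $J$ with $w(J)\ge\theta\Lambda$.
For $\tau=1$, take $J$.
Otherwise, split $J$ into a left part $J'$ and a right part $J''$, each of weight at least $\theta\Lambda/3$.
Choose an integer constant $L$ with $L^{-c/2}<\theta/3$.
Some subpath $J^*$ of $J'$ has at most $|Q|/L$ vertices and weight at least $\theta\Lambda/(6L)$.
Find $I_1,\ldots,I_{\tau-1}$ in $J^*$ by induction, and let $I_\tau$ be the part of $J$ after them.
Then $w(I_\tau)\ge\theta\Lambda/3>\lambda(J^*)$.
\end{proof}

Let $\cQ$ be a bundle and $C$ a vertex set.
The \emph{segments} of $\cQ$ in $C$ are the maximal subpaths of its paths inside $C$.
A \emph{rerouting} in $C$ is a bundle obtained by replacing each such segment by a path in $C$ with the same first and last vertices.
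Given a threshold $\sigma$, we call $C$ \emph{open} if some vertex of $C$ is anticomplete to $\cQ$ but touches at least $\sigma$ paths of a rerouting in $C$.

\begin{lemma}\label{lem:open}
Fix $k$ and $\gamma>0$, and let $\sigma\ge n^\gamma$.
If $G$ has no braid of order $k$, then a bundle $\cQ$ with at most $p$ paths has fewer than $p$ pairwise anticomplete open sets.
\end{lemma}
\begin{proof}
Suppose that $C_1,\ldots,C_p$ are such sets, witnessed by reroutings and by vertices $x_1,\ldots,x_p$.

\emph{Zones.}
Consider the graph induced by $x_j$ and the old and new segments in $C_j$.
Let the \emph{zone} $Z_j$ be its component containing $x_j$.
A segment and its replacement are both inside $Z_j$ or both anticomplete to it.
So we can undo the replacements outside $Z_j$ and still have a rerouting witnessed by $x_j$.
As the zones are pairwise anticomplete, any set of these reroutings can be performed simultaneously.

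A vertex of $\cQ$ that touches $Z_j$ either belongs to $Z_j$, or lies outside $C_j$ and is next to $Z_j$ on its own path.
In particular, it touches at most two zones.

Perform all the reroutings, contract each path, and keep the vertices $x_j$.
This gives a bipartite induced minor of average degree at least $\sigma$.
By (F3), there are $q=n^{\Omega(1)}$ paths of $\cQ$ and $q$ zones such that each of these zones meets each of these paths.

\emph{A frame.}
Let $\varrho$ and $\tau$ be constants to be chosen below.
Keep $\lfloor q^{1/(2\tau+4)}\rfloor$ of the zones.
On each of the $q$ paths, apply Lemma~\ref{lem:word} with parameter $\tau+2$ to the sets of vertices touching each zone.
At least $\sqrt q\ge\varrho$ paths yield the same sequence of zones.
Discard the first and last subpath on each, and renumber.

We obtain $\varrho$ paths, zones $Z_1,\ldots,Z_\tau$, and consecutive subpaths $A_{i,1},\ldots,A_{i,\tau}$ of the $i$th path, such that $Z_j$ touches $A_{i,j'}$ exactly when $j=j'$.
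The ends of $A_{i,j}$ are not in $Z_j$, because the two neighboring subpaths do not touch $Z_j$.
Let $B_{i,j}$ be obtained from $A_{i,j}$ by rerouting its segments in $Z_j$.
These paths satisfy (B1) and (B2), and the sets $Z_j\cup\bigcup_iA_{i,j}$ form a frame.

\emph{Classifying the columns.}
Put $k'=\max\{k,\varrho_2\}$.
Let $c$ be the Ramsey number for $4$-colorings of pairs and monochromatic sets of size $k'$, and let $\varrho=\varrho_{2c}$.
Fix a column $j$, and drop it from the notation.

Suppose first that no vertex of $Z$ touches more than $c$ of the paths $A_i$.
Given a partition of the rows, take a shortest path between the two parts in the connected set $Z\cup\bigcup_iA_i$.
Only its first and last interior vertices can touch the paths $A_i$.
Adding it to all the paths $A_i$ shows that the column is $2c$-flexible.

Otherwise, some $z\in Z$ touches more than $c$ paths $A_i$.
Then $z$ is neither on $\cQ$ nor the witness of the zone.
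So it lies on a new segment, and touches at most one $B_i$.
By Ramsey's theorem, there are $k'$ rows such that $z$ touches all their $A_i$ and none of their $B_i$, and on which one of the following holds for distinct $i,i'$.
We renumber these rows, reversing their order if needed.
\begin{enumerate}
\item $A_i$ never touches $B_{i'}$.
We can then join rows $i$ and $i+1$, and no others, by using $A_i$, $A_{i+1}$, $z$, and the paths $B$ of the other rows.
\item $A_i$ touches $B_{i'}$ exactly when $i<i'$.
We can then join rows $i$ and $i+1$, and no others, by using $A$ in row $i$ and in the rows after $i+1$, and $B$ elsewhere.
\item $A_i$ always touches $B_{i'}$.
\end{enumerate}
In the first two cases, the column is $2$-flexible on these rows.

Choose $\tau$ large enough.
By Lemma~\ref{lem:flex} and the pigeonhole principle, $k$ columns are in the third case with the same rows.
Use the letter $A$ in the columns between them, and absorb those columns into the next selected one.
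This gives a braid of order $k$, a contradiction.
\end{proof}

\section{The algorithm}\label{sec:algo}

By Lemma~\ref{lem:solve}, Theorem~\ref{thm:algo} follows from the next statement.

\begin{theorem}\label{thm:depth}
Fix a planar graph $H$, an integer $k$, and $0<\eps<1$.
For large $n$, every $H$-induced-minor-free graph on at most $n$ vertices with no braid of order $k$ has depth less than $n^{2\eps}$.
\end{theorem}

Take a counterexample, and pass to a nonempty induced subgraph $G=(V,E)$ maximizing $d(V)/|V|^\eps$.
With $r=d(V)$, we have
\begin{equation}\label{eq:small}
r\ge n^\eps\qquad\text{and}\qquad d(U)\le(|U|/|V|)^\eps\,r\quad\text{for all }U\subseteq V.
\end{equation}
Put $K=n^{\eps/20}$ and $J=\lceil20/\eps\rceil+1$.
Define constants $a_0<\dots<a_J=\eps/2$ by $a_{j+1}=100a_j/\eps^2$.

\subsection{Choosing a scale}

We first find a set of vertices whose distances stay bounded under much branching, while all balls of somewhat smaller radius have low depth.

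\begin{lemma}\label{lem:scale}
For some $j<J$, with $\sigma=n^{a_j}$ and $T=\lceil\sigma^{6/\eps}\rceil$, there are a set $W_0\subseteq V$, a number $D$, a gauge $g$, and sets $Y(U)\subseteq U$ increasing with $U\subseteq W_0$, such that $Y=Y(W_0)$ is nonempty and the following hold.
\begin{itemize}
\item[(P1)] We have $g(W_0)\ge r/(4\sigma)$.
For each $U\subseteq W_0$, the vertices of $Y(U)$ are pairwise at distance at most $D$ in $G[U]$, and
\[ g(W_0)-g(U)\ge\frac r{8\sigma}\cdot\frac{|Y\setminus Y(U)|}{|Y|}. \]
\item[(P2)] Every ball of radius $R=D/(8K)$ in $G[W_0]$ has depth at most $r/T^6$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $D_j=n/K^j$.
For nonempty $X\subseteq V$, let $\cA(X,j)$ consist of the sets that contain more than half of $X$ and induce a graph of radius at most $D_j$.
Call $j$ \emph{good} if $\rk_{\cA(X,j)}(V)\ge rn^{-a_j}$ for some $X$.

By~\eqref{eq:small}, every $\cA(V,0)$-free set has depth at most $2^{-\eps}r$.
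So $0$ is good by Lemma~\ref{lem:gauge}(i).
As $D_J<1$, the ranks for $j=J$ are at most $1$, so $J$ is not good.
Choose a good $j$ such that $j+1$ is not good.
Let $X$ be a witness, and put $g=\rk_{\cA(X,j)}$ and $D=4D_j$, so that $R=D_{j+1}/2$.

Let $\mu=T^{-6/\eps}$ and start with $W=V$.
Suppose that $G[W]$ has a ball $B$ of radius $R$ with more than $\mu|V|$ vertices.
By Lemma~\ref{lem:gauge}(i), we can replace $W$ by an $\cA(B,j+1)$-free subset, losing less than $r\sigma^{-100/\eps^2}$ in $g$.
At least half of the ordered pairs of $B$ then cease to be within distance $D_{j+1}$.
This can happen at most $2/\mu^2=O(\sigma^{72/\eps^2})$ times.
We end with a set $W$ that has no such ball and satisfies $g(W)\ge r/(2\sigma)$.
By~\eqref{eq:small}, (P2) holds for all subsets of $W$.

Let $Y(U)$ be the set of vertices of $X$ lying in a member of $\cA(X,j)$ contained in $U$.
Any two members intersect, which gives the distance bound.
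Choose $W_0\subseteq W$ maximizing $g(U)-r|Y(U)|/(4\sigma|X|)$.
Comparing with $W$ gives $g(W_0)\ge r/(4\sigma)>0$, and hence $|Y|>|X|/2$.
Comparing with $U\subseteq W_0$ gives the inequality in (P1).
\end{proof}

From now on we work inside $G[W_0]$.
Put $m=\lfloor r/\sigma^3\rfloor$.
Since $a_j\le\eps^3/200$, we have
\begin{equation}\label{eq:m}
m\ge r/T\ge K^2T^{10}.
\end{equation}
A \emph{hub of a bundle} is a vertex touching at least $\sigma$ of its paths.

\subsection{Few possible sets of hubs}

\begin{lemma}\label{lem:container}
There is a family $\cF$ of vertex sets with $\ln|\cF|=O(m\log n/T^3)$ and the following property.
Let $\cQ$ be a bundle of at most $T^2$ paths, each with at most $D+1$ vertices.
Let $I$ be an independent set of size at most $m$ that is anticomplete to $\cQ$.
Then some $F\in\cF$ contains all hubs of $\cQ$ and is disjoint from $I$.
\end{lemma}
\begin{proof}
If $R<KT^5$, then $\cQ$ has $O(K^2T^7)=O(m/T^3)$ vertices, and we let $\cF$ consist of the hub sets of all such bundles.
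So assume that $R\ge KT^5$.
Let $S=V(\cQ)\cup I$.
We mark a few vertices of $S$ and confine the rest of $\cQ$ to pairwise anticomplete regions.

\emph{Cells.}
Choose $O(T^2K)$ centers such that every vertex of $\cQ$ is within distance $R/3$ of one of them.
For each center, choose an integer radius in $(R/3,R]$ whose sphere contains $O(|S|/R)$ vertices of $S$.
Order the resulting balls, and assign each vertex of their union to the first ball containing it.

The \emph{cell} of a ball consists of its assigned vertices that are not on its sphere.
Cells are pairwise anticomplete.
Mark each vertex of $S$ that lies on the sphere of its assigned ball.
By~\eqref{eq:m}, the number of marks is
\[ O(T^2K\cdot|S|/R)=O(T^4K^2+T^2Km/R)=O(m/T^3). \]

\emph{Regions.}
Initially, the \emph{regions} are the components of the cells.
While some region $C$ is open for $\cQ$, split it at its pivot $v$ as follows.
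If $v\in S$, mark $v$ and its at most two neighbors in $S$, and replace $C$ by the components of $C\setminus N[v]$.
Otherwise, replace $C$ by the components of $C\setminus\{v\}$.
Throughout, the regions are pairwise anticomplete, contain no marked vertex, and cover the unmarked vertices of $S$ in the union of the balls.

The inclusion-minimal regions among those that were split are open and pairwise anticomplete.
By Lemma~\ref{lem:open}, there are fewer than $T^2$ of them.
A split with $v\in S$ decreases the depth.
So by (P2), at most $r/T^6$ such splits occur along any chain of nested regions.
The process therefore adds at most $3r/T^4=O(m/T^3)$ marks.

\emph{Descriptions.}
Record the balls and the marked vertices of $I$.
For each path of $\cQ$, record its sequence of marked vertices and maximal unmarked subpaths.
For such a subpath, record only its two ends and the size of the final region containing it.
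This determines that region: repeat the splitting while following one end of the subpath, using that a pivot is in $S$ exactly when it is marked.
A description has $O(m\log n/T^3)$ bits.

A bundle \emph{fits} the description if it has the same marked vertices in the same order, and each unmarked subpath is replaced by a path with the same ends in the same region.
Let $F$ be the set of hubs of all fitting bundles, minus the marked vertices of $I$.
Let $\cF$ consist of the sets $F$ arising from all descriptions.
Since $\cQ$ fits, $F$ contains its hubs.

Suppose that $x\in F\cap I$ is a hub of a fitting bundle $\cQ'$.
It is anticomplete to the marked vertices of $\cQ$, so it touches a region, and hence lies in a ball.
Being unmarked, it belongs to a final region $C$, and it touches no other region.
Replace the segments of $\cQ$ in $C$ by those of $\cQ'$.
As the regions are anticomplete and the marked vertices are common, this is a rerouting in $C$, and $x$ is one of its hubs.
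So $C$ is open, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:depth}}

Add to $\cF$ all the sets $N[u]$ with $u\in W_0$, and put $h=\ln|\cF|\le m/T^2$.

\paragraph{Branching $m$ times.}
Let $g_0=g(W_0)$, which exceeds $m$.
For $i=1,\ldots,m$, we choose a set $W_i$, a distribution $x_i$, and a vertex $v_i\in W_i$.
By Lemma~\ref{lem:gauge}(iii), choose $W_i$ inside $W_{i-1}\setminus N[v_{i-1}]$, or inside $W_0$ if $i=1$, such that
\[ g(W_i)\ge g_0-i+1\qquad\text{and}\qquad g(W_i\setminus N[v])\ge g_0-i\quad\text{for all }v\in W_i. \]
By (P1), $Y(W_i)$ is nonempty and lies in one component of $G[W_i]$.
Let $x_i$ be given by Lemma~\ref{lem:hubs} for $G[W_i]$ and $Y(W_i)$, with $n^{-\gamma}=1/\sigma$.
Choose $v_i$ so that the potential
\[ \sum_{F\in\cF,\ F\cap\{v_1,\ldots,v_i\}=\emptyset}\exp\bigl((x_1+\dots+x_i)(F)\bigr) \]
does not increase.
This is possible because drawing $v_i$ from $x_i$ multiplies each term, in expectation, by $(1-x_i(F))e^{x_i(F)}\le1$.

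Put $W=W_m\setminus N[v_m]$, $I=\{v_1,\ldots,v_m\}$, and $y=x_1+\dots+x_m$.
Then $I$ is independent and anticomplete to $W$, we have $g(W)\ge g_0-m$, and
\begin{equation}\label{eq:light}
y(F)\le h\quad\text{for every }F\in\cF\text{ disjoint from }I.
\end{equation}
In particular, $y(N[u])\le h$ for all $u\in W$.
By (P1), $|Y(W)|\ge(1-8/\sigma^2)|Y|$.

\paragraph{A layering.}
For distinct $u,v\in W$, let $\delta(u,v)$ be the minimum of $y(N[P])$ over $u$--$v$ paths $P$ in $G[W]$, or $m$ if there is no such path.
With $\delta(u,u)=0$, this is a pseudometric bounded by $m$.
Adjacent vertices are at distance at most $2h$.

Restricting the average in Lemma~\ref{lem:hubs} from $Y(W_i)^2$ to $Y(W)^2$ loses at most $16/\sigma^2$.
Summing over $i$ and accounting for the diagonal, the average of $\delta$ over $Y(W)^2$ is at least
\[ m/\sigma-16m/\sigma^2-h\ge m/(2\sigma). \]
Put $\beta=1/(\sigma\log^2n)$.
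By (F4), some $1$-Lipschitz function $f$ on $(W,\delta)$ has average $|f(u)-f(v)|$ at least $\beta m$ over $Y(W)^2$.

Let $a$ be the least value such that $f\le a$ on at least a $\beta/8$ fraction of $Y(W)$.
Let $b$ be the greatest value such that $f\ge b$ on at least such a fraction.
Pairs with a value outside $[a,b]$ contribute at most $\beta m/2$ to the average, so $b-a\ge\beta m/2$.

Put $\ell=\beta m/(4T)$, and note that $\ell\ge8h$.
Choose $T$ intervals of length $\ell$ in $[a,b]$, separated by gaps of length $\ell$.
Their preimages under $f$ are pairwise anticomplete.
At least $T/2$ of these preimages have at most $2|V|/T$ vertices.
By~\eqref{eq:small}, each of those has depth at most $2r/\sigma^6$.

\paragraph{A bundle with too many hubs.}
Let $M$ be one of these small preimages.
Let $\cA$ consist of the induced paths of $G[M]$ with at most $D+1$ vertices whose ends have $f$-values differing by at least $\ell/2$.
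An edge changes $f$ by at most $2h\le\ell/4$.
So every induced path of length at most $D$ in $G[W]$ from $\{f\le a\}$ to $\{f\ge b\}$ contains a member of $\cA$.

Consequently, if $U\subseteq W$ is $\cA$-free, then $Y(U)$ misses one of these two sets, and so misses at least $\beta|Y|/16$ vertices of $Y$.
By (P1), $g(U)\le g_0-\beta r/(128\sigma)$.
Since $m\le\beta r/(256\sigma)$, Lemma~\ref{lem:gauge}(i) gives $\rk_\cA(W)\ge\beta r/(256\sigma)$.
By Lemma~\ref{lem:gauge}(ii), $\cA$ has at least $\beta\sigma^5/512\ge\lceil\sigma^3\rceil$ pairwise anticomplete members.

Take $\lceil\sigma^3\rceil$ such paths from each of $\lceil T/2\rceil$ small preimages.
They form a bundle $\cQ$ with $T\sigma^3/2\le|\cQ|\le T^2$.
Each $P\in\cQ$ has $y(N[P])\ge\ell/2$, as $f$ is $1$-Lipschitz.

Let $F$ be given by Lemma~\ref{lem:container} for $\cQ$ and $I$.
By~\eqref{eq:light}, $y(N[P]\setminus F)\ge\ell/4$ for every $P\in\cQ$.
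But each vertex outside $F$ touches fewer than $\sigma$ paths of $\cQ$, and $y$ has total weight $m$.
Hence
\[ \sigma m\ge|\cQ|\,\ell/4\ge\beta\sigma^3m/32=\frac{\sigma^2m}{32\log^2n}. \]
This is false for large $n$, since $\sigma\ge n^{a_0}$.\qed

\section{The classification}\label{sec:class}

Corollary~\ref{cor:minors} follows from Theorem~\ref{thm:algo} and the next lemma.

\begin{lemma}\label{lem:braidminor}
For every planar $H$ and integer $t$, every $H$-induced-minor-free graph with a braid of sufficiently large order has $\Pi_t$ and $K_{t,t}\bx K_2$ as induced minors.
\end{lemma}
\begin{proof}
In a fixed column, for $i\ne i'$, let $f_i(i')$ be the position of the first vertex of $A_i$ that touches $B_{i'}$.
The initial vertex of $A_i$ lies on $B_i$ and so does not touch $B_{i'}$.
Hence the prefix of $A_i$ ending at position $f_i(i')$ is adjacent to $B_{i'}$ and disjoint from it.

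Color each triple $i<i'<i''$ by the outcomes ($<$, $=$, or $>$) of three comparisons:
\[ f_i(i')\text{ with }f_i(i''),\qquad f_{i'}(i)\text{ with }f_{i'}(i''),\qquad f_{i''}(i)\text{ with }f_{i''}(i'). \]
Add the three corresponding outcomes for the paths read backwards.
By Ramsey's theorem and the pigeonhole principle, we may pass to a large braid in which all triples in all columns have the same color.
Unused columns are absorbed as in Lemma~\ref{lem:open}.

Reversing the order of the rows if needed, assume that $f_{i'}(i'')\le f_{i'}(i)$.
Suppose that $f_i(i')\ne f_i(i'')$.
Then the previous inequality is strict, since equality would give $f_2(3)=f_2(1)=f_2(4)$.
So for each row $i$ but the last, some prefix of $A_i$ touches exactly one path $B_{i'}$ with $i'\ne i$.
This row $i'$ is either always $i+1$ or always the last row.
These pairs form a connected graph on the rows.
Adding one such prefix to all the paths $B$ shows that every column is $2$-flexible, contradicting Lemma~\ref{lem:flex}.

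Thus a single vertex of $A_i$ is the first to touch all the $B_{i'}$ with $i'>i$.
The same holds for the paths read backwards, possibly with the opposite order on the rows.

To obtain $\Pi_t$, take this vertex of $A_1$ in each of $t$ columns, and contract the paths $B$ of $t$ other rows.
To obtain $K_{t,t}\bx K_2$, take $2t$ rows and two consecutive columns.
In the second column, use the prefixes of $A$ for the first $t$ rows and the paths $B$ for the last $t$.
In the first column, use the suffixes of $A$ for the appropriate half and the paths $B$ for the other half.
Contract each of these $4t$ paths.
\end{proof}

\begin{lemma}\label{lem:girth}
If a graph $H$ of girth at least $5$ is an induced minor of a loom grid, then it is an induced minor of some $\Pi_t$.
\end{lemma}
\begin{proof}
Take a model and delete the unlabeled vertices.
The vertices in a given row and column form a \emph{cell}.
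Two consecutive nonempty cells of a row form a clique, so they carry at most two labels.
Between them, keep one edge for each label occurring in both cells, joining two vertices with that label.
If there is no such label, keep any one edge.
This preserves the model, and the edges between columns now form disjoint paths running from left to right.

Consider a column in which both sides are used.
If one side carries a single label, let $C$ consist of this label.
Otherwise, the column carries exactly two labels, since three would give a triangle and four a $4$-cycle; let $C$ consist of both.
Every edge in the column has an end labeled in $C$.
Each label of $C$ is equal or adjacent to every label of the column.

Delete the edges inside the column, and replace each of its vertices by a horizontal path of $|C|$ vertices with the same label.
For each of the $|C|$ resulting columns, add a hub adjacent to all its vertices, labeling the hubs by the elements of $C$.
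Doing this for every such column gives a model of $H$ in an induced subgraph of some $\Pi_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Each grid or cylindrical grid listed as hard contains a graph of Theorem~\ref{thm:hard} as an induced subgraph.
If $H$ is nonplanar, we use the NP-hardness of \mis{} on planar graphs~\cite{GJS}.
If $H$ has girth at least $5$ and is an induced minor of no $\Pi_t$, then loom grids exclude $H$ by Lemma~\ref{lem:girth}.
Hardness then follows from the reduction of~\cite{BC}.

In every other case $H$ is planar, so it suffices to check that Corollary~\ref{cor:minors} applies.
This is immediate for girth at least $5$.
Cycles are induced minors of large $\Pi_t$.
So is $P_3\bx P_b$: keep three paths and contract every hub into the middle one.
So is $C_3\bx P_b$: keep three paths, contract the hubs alternately into the first and the second, and merge consecutive columns in pairs.
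The only remaining graph is the cube $C_4\bx P_2=K_{2,2}\bx K_2$.
\end{proof}

Finally, we check that no $\Pi_t$ has the cube as an induced minor.
Thus the class of cube-induced-minor-free graphs contains all Pohoata--Davies grids, and the second case of Corollary~\ref{cor:minors} is needed.

Suppose there is a model.
The labels in the column of a used hub form a star centered at the label of the hub.
The other vertices of the cube induce a connected graph, and so lie on one side of that column.
Since the cube is cubic, the last paragraph of the proof of Lemma~\ref{lem:exclude} gives two consecutive used hubs whose columns together carry all eight labels.
They carry disjoint sets $N[v]$ on the left and $N[v']$ on the right.

Each neighbor of $v$ has two neighbors in $N[v']$.
So its branch set meets two of the paths, and must contain a hub further left.
Of two neighbors of $v$, the one with the leftmost hub crosses the column of a hub of the other.
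They are then adjacent, which is false in the cube.

\end{document}
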